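\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Jb}{\bar J}
\newcommand{\Caff}{C^{\mathrm{aff}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}

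\begin{document}

\title{Integrability of the Pentagram Map over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pentagram map is algebraically completely integrable over $\Spec\Z$, with no bad primes, on both twisted and closed polygons. This extends theorems of Soloviev over $\C$ and of Weinreich for twisted polygons in characteristic not $2$. The spectral transform is an open immersion, with explicit image, into a family of compactified Jacobians, and the pentagram map extends to an automorphism of that family. We also prove that, over every field, the resulting translation generates a dense subgroup of the generic Jacobian, except for closed pentagons and hexagons. It follows that every rational invariant is algebraic over the monodromy invariants, which confirms a conjecture of Schwartz for rational invariants.
\end{abstract}

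\maketitle

\section{Introduction}

\subsection{Main result}
Schwartz's pentagram map \cite{Sch92} replaces a plane polygon by the polygon cut out by its shortest diagonals. Soloviev showed that over $\C$ it is birational to a translation on a family of Jacobians \cite{Sol}. Weinreich proved the same for twisted polygons over algebraically closed fields of characteristic not $2$ \cite[Theorem 1.4]{W}. He left open the cases of characteristic $2$ and of closed polygons, and proposed a theory over $\Spec\Z$ \cite[Remarks 1.5, 1.6, 6.10]{W}. This paper settles all three questions, and shows that the invariant fibration cannot be refined.

\begin{defn}\label{def_polygon}
A \emph{twisted $n$-gon} over a field $F$ is a sequence $(v_i)_{i\in\Z}$ in $\PP^2(F)$ such that any four consecutive points are in general position and $v_{i+n}=Mv_i$ for some $M\in\PGL_3(F)$ and all $i$. It is \emph{closed} if $M=1$. The \emph{pentagram map} $f$ sends $(v_i)$ to the sequence
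\[
v_i'=\overline{v_iv_{i+2}}\cap\overline{v_{i+1}v_{i+3}}.
\]
Its domain $\Dom f$ consists of the polygons for which $(v'_i)$ is again a polygon.
\end{defn}

We treat two cases in parallel. In the \emph{twisted case}, $n\geq4$ and $\cP$ is the moduli space of twisted $n$-gons up to projective equivalence. In the \emph{closed case}, $n\ge5$ and $\cP$ is the moduli space of closed $n$-gons. Both are smooth schemes over $\Z$; see Section \ref{sect_moduli}. Throughout, we set
\[
m=\lfloor n/2\rfloor,\qquad r=\gcd(n,2),\qquad
g=\begin{cases}n-r&\text{in the twisted case,}\\ n-r-3&\text{in the closed case.}\end{cases}
\]
Each polygon has a \emph{spectral polynomial} $R(z,w)$. In the twisted case its coefficients are Schwartz's monodromy invariants, up to normalization.

\begin{thm}\label{thm_main}
In both cases, there are an $f$-invariant open subscheme $\cP^\circ\subset\cP$, a smooth $\Z$-scheme $S$, and a flat projective family $C\to S$ of geometrically integral curves of arithmetic genus $g$, with the following properties.
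\begin{enumerate}
\item For every field $k$, the open set $\cP^\circ_k$ is dense in $\cP_k$, the scheme $S_k$ is geometrically integral, and the generic fiber of $C_k\to S_k$ is smooth.
\item There is an open immersion
\[
\delta\colon\cP^\circ\hookrightarrow\Jb
\]
into the compactified Jacobian $\Jb\to S$ of $C\to S$. Its image is the complement of $2n$ explicit translates of the theta divisor.
\item Via $\delta$, the pentagram map extends to an automorphism $\Phi$ of $\Jb$.
\begin{itemize}
\item \fbox{Odd $n$}: The map $\Phi$ is translation by a section $\tau$ of $\Pic^0_{C/S}$.
\item \fbox{Even $n$}: The map $\Phi$ lies over a fixed-point-free involution $\iota$ of $S$, and $\Phi^2$ is translation by a section $\tau$ of $\Pic^0_{C/S}$.
\end{itemize}
\item Let $n$ be odd. In the closed case, $\cP^\circ=\cP$. In the twisted case, $\cP^\circ$ omits only the polygons with $R=(1-w)(1+\gamma z^nw^2)$ for some constant $\gamma$.
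\end{enumerate}
\end{thm}

Where the curve is smooth, the fiber of $\Jb$ is an abelian variety. So base change to a field gives the integrability statement of \cite[Theorem 1.4]{W} in every characteristic, and gives it for closed polygons too. Theorem \ref{thm_main} also says more than birationality: it identifies each individual level set in $\cP^\circ$, even when the spectral curve is singular.

A fibration by invariant abelian varieties does not rule out further invariants, because $\tau$ might lie in a proper algebraic subgroup. Our second theorem shows that this does not happen.

\begin{thm}\label{thm_complete}
Let $k$ be any field. In the closed case, assume $n\geq7$.
\begin{enumerate}
\item Every nonzero multiple of $\tau$ generates a Zariski dense subgroup of the Jacobian of the generic fiber of $C_k\to S_k$.
\item For each $N\geq1$, the field of $f^{rN}$-invariant rational functions on $\cP_k$ is $k(S)$.
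\item The field of $f$-invariant rational functions on $\cP_k$ is generated by the coefficients of $R$, together with the product $y_2y_4\cdots y_n$ of corner invariants if $n$ is even. That product is quadratic over the field generated by the coefficients.
\end{enumerate}
\end{thm}

Schwartz conjectured that his list of invariants for twisted polygons is complete \cite[Section 1.2]{Sch08}. Theorem \ref{thm_complete} proves this for rational invariants, up to the quadratic extension in (3). The bound $n\geq7$ is sharp, since $f$ has finite order on closed pentagons and hexagons \cite{Sch92}.

\begin{remark}
We do not describe the level sets outside $\cP^\circ$. These are the ones where $R$ is reducible or, for even $n$, where two points at infinity of the spectral curve coincide. We also do not prove Weinreich's collapse conjecture over finite fields \cite[Conjecture 8.3]{W}. Section \ref{sect_arith} reduces it to a lower bound for the order of $\tau$.
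\end{remark}

\subsection{Sketch of proof}
We encode a polygon as a difference equation with two spectral parameters and place the spectral curve in a toric surface. For closed polygons we also blow up one point. The spectral polynomials form an affine space, and a dimension count shows that the generic curve is smooth. No special fiber is needed, which is why characteristic $2$ causes no trouble.

Next, Riemann--Roch attaches a polygon to each sheaf that avoids $2n$ theta divisors. We invert this construction over an arbitrary field by computing the valuations of the eigenvector at infinity. Zariski's main theorem then turns the bijection into an isomorphism over $\Z$.

For Theorem \ref{thm_complete}, we use that the equation of the curve is linear in the parameters. This determines the units on the universal affine curve, and shows that $\tau$ has infinite order. It also determines the divisor classes on the fiber square, and shows that the generic Jacobian is simple.

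\subsection{Road map}
Section \ref{sect_related} discusses earlier work. Section \ref{sect_moduli} sets up the moduli spaces and the spectral polynomial, and Section \ref{sect_curve} studies the spectral curve. Theorem \ref{thm_main} is proved in Section \ref{sect_transform} and Theorem \ref{thm_complete} in Section \ref{sect_complete}. Section \ref{sect_arith} gives applications to heights and to finite fields.

\section{Related work}\label{sect_related}

Twisted polygons, corner invariants, and monodromy invariants are due to Schwartz \cite{Sch08}. Ovsienko, Schwartz, and Tabachnikov proved Liouville--Arnold integrability \cite{OST1,OST2}. The results closest to Theorem \ref{thm_main} are those of Soloviev \cite[Theorems A--C]{Sol} and Weinreich \cite{W}. Soloviev found the genera, the translation, and the triple point that characterizes closed polygons, all over $\C$ and for generic polygons. Weinreich explained the two-to-one marking for even $n$. His restriction on the characteristic comes from the search for an explicit smooth fiber.

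The description of the pentagram map by difference operators is Izosimov's \cite{Iz1,Iz2}. The correspondence between difference operators and sheaves on curves goes back to van Moerbeke and Mumford \cite{vMM} and to Mumford \cite{Mum}, who allowed singular curves and torsion-free sheaves.

The pentagram map is also an example of the dimer systems of Goncharov and Kenyon \cite{GK}; see \cite{FM}. Fock solved their inverse spectral problem over $\C$ \cite{Fock}. The construction in Proposition \ref{prop_inverse} is his construction for this particular graph, and our divisors $E_i$ are values of his discrete Abel map. What we add is an exact converse, valid over any field and for singular curves, including the curves of closed polygons.

George and Inchiostro proved over $\C$ that the discrete flows of dimer systems have the expected orders \cite{GI}. This includes the fact that $\tau$ has infinite order in the complex twisted case. Endomorphisms of Jacobians of general hyperplane sections were studied by Ciliberto and van der Geer \cite{CvdG}. Viewing the fiber square of a universal curve as a bundle over the square of the surface, as we do in Lemma \ref{lemma_simple}, is a standard device in work on Franchetta-type problems. We know of no earlier proof of Theorem \ref{thm_complete}, even over $\C$.

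\section{The moduli spaces and the spectral polynomial}\label{sect_moduli}

\subsection{Difference operators}
An \emph{operator} $\cD$ over a field $F$ is an $n$-periodic sequence $(a_i,b_i,c_i,d_i)\in(F^*)^4$. It defines the system
\begin{equation}\label{eq_system}
a_i\psi_i+b_i\psi_{i+1}+zc_i\psi_{i+2}+zd_i\psi_{i+3}=0,\qquad\psi_{i+n}=w\psi_i.
\end{equation}
Two operators are \emph{gauge equivalent} if they differ by rescaling the equations and the unknowns by $n$-periodic sequences in $F^*$.

Lift a twisted polygon and its monodromy to $F^3$, so that $v_{i+n}=Mv_i$ holds for vectors. The relations
\[
a_iv_i+b_iv_{i+1}+c_iv_{i+2}+d_iv_{i+3}=0
\]
define an operator. Conversely, these relations recover a polygon from any operator, up to projective equivalence. Changing the lifts of the vertices changes $\cD$ by a gauge equivalence. Rescaling the lift of $M$ by $\lambda$ multiplies $\prod_{i\in\Z/n}(-a_i/b_i)$ by $\lambda$.

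In the twisted case, call $\cD$ \emph{admissible} if $\prod_i(-a_i/b_i)=1$. In the closed case, we lift $M$ to the identity matrix, and call $\cD$ \emph{admissible} if every solution of the four-term recurrence at $z=1$ is $n$-periodic. In both cases, projective classes of polygons over $F$ correspond bijectively to gauge classes of admissible operators.

The corner invariants are given by
\begin{equation}\label{eq_corner}
x_i=\frac{a_{i-1}c_{i-2}}{b_{i-1}b_{i-2}},\qquad y_i=\frac{d_{i-2}b_{i-1}}{c_{i-2}c_{i-1}};
\end{equation}
see \cite{Iz2} and \cite[Section 3]{W}. In the twisted case, each admissible gauge class has a unique member with all $a_i=1$ and $b_i=-1$. It has $c_i=x_{i+2}$ and $d_i=-x_{i+2}x_{i+3}y_{i+2}$. So we define
\[
\cP=\Spec\Z[x_1^{\pm1},\dots,x_n^{\pm1},y_1^{\pm1},\dots,y_n^{\pm1}].
\]
The moduli space of \cite{W} is the dense open subset where all $x_i,y_i\neq1$.

In the closed case, we place $v_1,\dots,v_4$ at the standard frame. Then $\cP$ is the open subscheme of $(\PP^2_\Z)^{n-4}$ on which any four cyclically consecutive vertices are in general position.

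Thus $\cP$ is smooth over $\Z$, with geometrically integral fibers of dimension $2n$ or $2n-8$. Locally on $\cP$, the coefficients of an admissible operator can be chosen to be regular units, and $f$ is a morphism on the open subscheme $\Dom f$.

\subsection{The spectral polynomial}
Write \eqref{eq_system} as an $n\times n$ matrix $\cD(z,w)$ acting on $\psi_0,\dots,\psi_{n-1}$, and set
\[
R_\cD(z,w)=\det\cD(z,w)\Big/\prod_{i\in\Z/n}a_i.
\]
This is gauge invariant. Multiplying $c_i,d_i$ by $z$ is the scaling $(x_i,y_i)\mapsto(zx_i,y_i/z)$, and the roots in $w$ of $R_\cD$ are the eigenvalues of the monodromy of the scaled polygon. So $R_\cD$ is the spectral polynomial of \cite{Sol,W} up to normalization.

We associate the monomial $z^iw^j$ with the lattice point $(i,j)$. Let $\Delta$ be the parallelogram with vertices $(0,0),(0,1),(n,2),(n,3)$. Its lattice points correspond to
\[
1,\qquad z^iw\quad(0\le i\le m),\qquad z^iw^2\quad(n-m\le i\le n),\qquad z^nw^3.
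\]
Exactly $n-r$ of them are interior. Put $u=z^{n/r}w^{2/r}$. For $j\in\Z/r$, define the following gauge invariant products over $i\in\Z/n$:
\begin{equation}\label{eq_marks}
w_A=\prod_i\frac{-a_i}{b_i},\qquad w_B=\prod_i\frac{-c_i}{d_i},\qquad
\xi_j=\prod_{i\equiv j\ (r)}\frac{-a_i}{c_i},\qquad\eta_j=\prod_{i\equiv j\ (r)}\frac{-b_i}{d_i}.
\end{equation}

\begin{lemma}\label{lemma_newton}
The polynomial $R_\cD$ has constant term $1$ and Newton polygon $\Delta$. Up to monomials and nonzero constants, its parts on the left, right, lower, and upper edges are
\[
w-w_A,\qquad w-w_B,\qquad\prod_{j\in\Z/r}(u-\xi_j),\qquad\prod_{j\in\Z/r}(u-\eta_j).
\]
\end{lemma}

\begin{proof}
Suppose that a term of the determinant uses $n_a,n_b,n_c,n_d$ entries of the four kinds. Its degree in $z$ is $n_c+n_d$. Its degree in $w$ is the total displacement divided by $n$, namely $(n_b+2n_c+3n_d)/n$. So its exponent is the average of the vertices of $\Delta$ with weights $n_a,n_b,n_c,n_d$. The terms on an edge are those that use only the two corresponding kinds of entry. Their sum is the determinant of a two-term cyclic system, which has one cycle for a vertical edge and $r$ cycles for a slanted edge. Each cycle contributes one of the listed factors.
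\end{proof}

Let $\cH$ be the $\Z$-scheme of polynomials supported in $\Delta$ that have constant term $1$ and satisfy the following condition. In the twisted case, the coefficient of $w$ is $-1$. In the closed case, the polynomial lies in the ideal $(z-1,w-1)^3$.

The rule $\cD\mapsto R_\cD$ defines a morphism $\cP\to\cH$. In the twisted case this holds because $w_A=1$. In the closed case, $\cD(1,1)$ has corank $3$, so the required condition holds at the generic point of $\cP$, and hence on all of $\cP$.

\begin{lemma}\label{lemma_H}
The scheme $\cH$ is an affine space $R_*+V$ over $\Z$, of relative dimension $2n-g$ in the twisted case and $2n-8-g$ in the closed case.
\begin{itemize}
\item In the twisted case, $R_*=1-w$, and $V$ is spanned by the monomials of $\Delta$ other than $1$ and $w$.
\item In the closed case, $R_*=(1-z^mw)^2(1-z^{n-2m}w)$, and $V$ consists of the polynomials
\[
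w(z-1)^2\bigl(G_1(z)+z^{n-m}w\,G_2(z)\bigr),\qquad\deg G_1,\deg G_2\le m-2,\quad G_1(1)+G_2(1)=0.
\]
In particular, $R(1,w)=(1-w)^3$ for every $R\in\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
Only the closed case needs proof. We have $R_*\in\cH$. Write
\[
R-R_*=w\bigl(K_1(z)+K_2(z)w+\gamma z^nw^2\bigr)
\]
and expand the second factor in powers of $w-1$. It lies in $(z-1,w-1)^3$ if and only if $\gamma=0$, $(z-1)^2\mid K_2$, and $(z-1)^3\mid K_1+K_2$. This gives $V$. The rank of $V$ is $2m+2$ in the twisted case and $2m-3$ in the closed case, and $2m=n+r-2$.
\end{proof}

\section{The geometry of the spectral curve}\label{sect_curve}

\begin{defn}
Let $\cH^\circ\subset\cH$ be the open subscheme where $R$ has Newton polygon $\Delta$, its two slanted edge polynomials have distinct roots in $u$, and $R$ is absolutely irreducible as a Laurent polynomial. Let $\cP^\circ$ be its preimage in $\cP$. Let $S\to\cH^\circ$ be the finite \'etale cover of degree $r^2$ that parametrizes labelings $(\xi_j)$, $(\eta_j)$ of the roots on the lower and upper edges by $j\in\Z/r$.
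\end{defn}

By Lemma \ref{lemma_newton}, the formulas \eqref{eq_marks} lift $\cP^\circ\to\cH^\circ$ to a morphism $\cP^\circ\to S$.

Let $X$ be the projective toric surface over $\Z$ associated with $\Delta$. For $R\in\cH^\circ$, the equation $R=0$ defines a curve in $X$ that avoids the torus-fixed points. In the twisted case, let $C$ be this curve. In the closed case, the curve has multiplicity exactly $3$ at $(1,1)$, and we let $C$ be its strict transform in the blowup of $X$ at that point.

These curves form a relative Cartier divisor in a smooth quasi-projective family of surfaces. They give a flat projective family over $\cH^\circ$ with geometrically integral fibers, and we write $C\to S$ for its pullback. By adjunction, the curve in $X$ has arithmetic genus equal to the number of interior lattice points of $\Delta$ \cite[Section 10.5]{CLS}; by flatness this does not depend on the characteristic. Blowing up a triple point lowers the arithmetic genus by $3$. So $C$ has arithmetic genus $g$.

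The part $\Caff$ of $C$ away from the toric boundary is the curve $\tilde R=0$ in the affine surface $Y$, where
\[
\begin{array}{lll}
\cO(Y)=\Z[z^{\pm1},w^{\pm1}],&\tilde R=R&\text{in the twisted case,}\\[3pt]
\cO(Y)=\Z\bigl[z^{\pm1},w^{\pm1},\tfrac{w-1}{z-1}\bigr],\quad&\tilde R=R/(z-1)^3\quad&\text{in the closed case.}
\end{array}
\]
One chart of the blowup suffices because $R(1,w)=(1-w)^3$. Let $\tilde V$ denote $V$ or $V/(z-1)^3$, accordingly.

The edge polynomials have simple roots, so $C$ is smooth along the boundary and meets it transversally. The boundary points form disjoint sections. We name them $A$ and $B$ for the left and right edges, $P_j$ for the lower edge, and $Q_j$ for the upper edge, where
\[
u(P_j)=\xi_j,\qquad u(Q_j)=\eta_j.
\]
Subscripts of $P,Q,\xi,\eta$ are read modulo $r$, so $P_0=P_1$ and $Q_0=Q_1$ when $n$ is odd. The primitive inner normals of $\Delta$ are $(1,0)$, $(-1,0)$, $(-2,n)/r$, and $(2,-n)/r$. They give
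\begin{equation}\label{eq_div}
\dv z=A+Q_0+Q_1-B-P_0-P_1,\qquad\dv w=\sum_{i=0}^{n-1}(P_i-Q_i).
\end{equation}
In particular, $z\colon C\to\PP^1$ is finite of degree $3$.

In the rest of this section, $k$ is an algebraically closed field.

\begin{lemma}\label{lemma_reducible}
Consider those $R\in\cH(k)$ that have nonzero $z^nw^3$-coefficient and are reducible as Laurent polynomials.
\begin{enumerate}
\item They lie in a proper closed subset of $\cH_k$. It can be taken of codimension at least $2$, except in the closed case with $n\le6$.
\item If $n$ is odd and such an $R$ has Newton polygon $\Delta$, then we are in the twisted case and $R=(1-w)(1+\gamma z^nw^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polynomial $R$ is a cubic in $w$ whose leading and constant coefficients are units of $k[z^{\pm1}]$. If it is reducible, it therefore has a root $w=cz^e$ with $c\in k^*$. If $e>0$, then the constant term of $R(z,cz^e)$ cannot cancel. If $e<-m$, then the term coming from $z^nw^3$ cannot cancel. So $-m\le e\le0$. For fixed $c$ and $e$, the condition $R(z,cz^e)=0$ is affine-linear in $R$, and we bound its rank.

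In the twisted case, $V$ contains $m+1\geq3$ monomials $z^iw^2$, so the rank is at least $3$. Letting $c$ vary gives codimension at least $2$.

In the closed case, $c=1$ because $R(1,w)=(1-w)^3$. For $n\geq8$, the elements $w(z-1)^3$ and $zw(z-1)^3$ of $V$ stay independent on $w=z^e$. For $n=7$, so do $w(z-1)^3$ and $z^4w^2(z-1)^3$, since $e\neq-4$. For $n=6$ the element $w(z-1)^3$ stays nonzero, and for $n=5$ so does $w(z-1)^2(1-z^3w)$.

(2) The Newton segment of $w-cz^e$ must be parallel to an edge of $\Delta$. Since $n$ is odd, this forces $e=0$. The cofactor is then supported on the primitive segment from $(0,0)$ to $(n,2)$. Both factors define smooth curves in the torus, so $R$ has no triple point, and we are in the twisted case. Finally, $c=1$ because $R(0,w)=1-w$.
\end{proof}

\begin{lemma}\label{lemma_functions}
Exclude closed pentagons. There are a unit $\phi$ and functions $\alpha,\beta$ on $Y_k$ such that:
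\begin{enumerate}
\item $\phi,\phi\alpha,\phi\beta\in\tilde V_k$;
\item $d\alpha$ vanishes nowhere;
\item $(\alpha,\beta)$ is an open immersion of $Y'=\{\alpha\ne0\}$ into $\A^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the twisted case, take $\phi=zw$, $\alpha=z$, and $\beta=z^{n-1}w$. In the closed case, take
\[
\phi=w,\qquad\alpha=\frac{z^{n-m}w-1}{z-1},\qquad\beta=z\alpha.
\]
Then $(z,\alpha)$ is an open immersion $Y_k\to\A^2$, which gives (2) and (3). Since $m\geq3$, we may take $(G_1,G_2)$ to be $(z-1,0)$, $(-1,1)$, or $(0,z-1)$ in Lemma \ref{lemma_H}. These choices give $w$, $w\alpha$, and $w(1+\beta-\alpha)$ in $\tilde V_k$.
\end{proof}

\begin{prop}\label{prop_smooth}
The open set $\cH^\circ_k$ is nonempty, and the generic curve over it is smooth.
\end{prop}

\begin{proof}
We first check the conditions on the edges. In the twisted case, all coefficients other than those of $1$ and $w$ are free.

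In the closed case, the coefficients of $1$ and $z^nw^3$ are $1$ and $-1$. Up to additive constants, the coefficients at the other two vertices are $G_1(0)$ and the $z^{m-2}$-coefficient of $G_2$. Neither is constant on $\cH_k$. If $n$ is even, then $m\geq3$. The two variable coefficients on the upper edge are then given by the constant terms of $G_1,G_2$, and those on the lower edge by their $z^{m-2}$-coefficients. Either pair can be prescribed freely. So the edge conditions hold generically, and Lemma \ref{lemma_reducible} shows that $\cH^\circ_k\neq\varnothing$.

It remains to prove that $\Caff$ is generically smooth. Exclude closed pentagons for the moment, and consider the pairs $(y,R)\in Y_k\times\cH_k$ with $\tilde R(y)=0$ and $d\tilde R(y)=0$. By Lemma \ref{lemma_functions}, these equations impose three independent conditions on $R$ when $y\in Y'$. They impose at least two when $y$ lies on the curve $\alpha=0$. So the set of pairs has dimension less than $\dim\cH_k$, and it does not dominate $\cH_k$.

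For closed pentagons, $R=(1-z^2w)^2(1-zw)+hw(z-1)^2(1-z^3w)$ for a parameter $h$. Put $\theta=(z^2w-1)/(z-1)$. Then
\[
z^2\tilde R=z\theta^2(1-\theta)-h(1+z\theta-\theta)(1+z\theta).
\]
The birational substitution $x=-hz\theta$, $y=hz\theta(1-\theta)$ turns this curve into
\[
y^2+(1-h)xy+h^2y=x^3-hx^2.
\]
Its discriminant $h^5(1-11h-h^2)$ is nonzero in every characteristic. So the generic curve has geometric genus $1=g$, and it is smooth.
\end{proof}

\section{The spectral transform}\label{sect_transform}

Let $\Jb\to S$ be the moduli space of torsion-free sheaves $L$ of rank $1$ with $\chi(L)=1$ on the fibers of $C\to S$. For a line bundle, this means that $\deg L=g$. We use the following three facts.
\begin{itemize}
\item Since $C\to S$ is flat and projective with geometrically integral fibers, $\Jb$ exists and is projective over $S$ \cite[Section 8]{AK1}.
\item Since the smooth locus of $C\to S$ has a section, there is a universal sheaf, and points of $\Jb$ over any field are isomorphism classes of sheaves \cite[Theorem 3.4]{AK2}.
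\item Since $C$ lies in a smooth quasi-projective family of surfaces, $\Jb\to S$ is flat with geometrically integral fibers of dimension $g$ \cite[Theorem 9]{AIK}.
\end{itemize}

Define divisors $E_i$ for $i\in\Z$, and twists of a sheaf $L$, by
\[
E_0=0,\qquad E_{i+1}=E_i+P_i-Q_i,\qquad L_i=L(-E_i),\qquad N_i=L_i(B+Q_i).
\]
Over a field $F$, we regard $L$ and its twists as subsheaves of the constant sheaf $F(C)$. Then \eqref{eq_div} gives
\begin{equation}\label{eq_twists}
wL_i=L_{i+n},\qquad zL_{i+2}=L_i(B-A),\qquad L_{i+1}(-Q_i)=L_i(-P_i).
\end{equation}

\begin{defn}
A sheaf $L$ in $\Jb$ is \emph{good} if
\[
H^0(L_i(-A))=H^0(L_i(-P_i))=0\qquad\text{for all }i\in\Z/n.
\]
Let $U\subset\Jb$ be the open subscheme of good sheaves.
\end{defn}

These $2n$ twists have Euler characteristic $0$, so $U$ is the complement of $2n$ translates of the theta divisor. A general line bundle of degree $g-1$ on an integral curve has no sections, so $U$ is dense in every fiber of $\Jb\to S$.

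Both directions of the transform involve a sequence $(\psi_i)$ in $F(C)$ with the following property:
\begin{equation}\label{eq_star}
\psi_i\in H^0(L_i),\text{ and }\psi_i\text{ generates }L_i\text{ at }A,\ B,\ P_i,\ Q_{i-1}.
\end{equation}
By \eqref{eq_twists}, such a sequence gives four sections of $N_i$, which behave as follows at the four distinct points $A,B,P_i,Q_i$.
\begin{equation}\label{eq_table}
\begin{array}{c|c|c}
\text{section}&\text{lies in}&\text{is nonzero in }N_i\text{ at}\\\hline
\psi_i&L_i=N_i(-B-Q_i)&A,\ P_i\\
\psi_{i+1}&L_{i+1}=N_i(-B-P_i)&A,\ Q_i\\
z\psi_{i+2}&zL_{i+2}=N_i(-A-Q_i)&B,\ P_i\\
z\psi_{i+3}&zL_{i+3}=N_i(-A-P_i)&B,\ Q_i
\end{array}
\end{equation}

\subsection{From sheaves to polygons}

\begin{prop}\label{prop_inverse}
Let $L$ be a good sheaf over a point $s\in S(F)$. Then each $H^0(L_i)$ is a line. Choose generators $\psi_i$ with $\psi_{i+n}=w\psi_i$. They satisfy \eqref{eq_system} for an admissible operator $\cD$, whose gauge class depends only on $L$ and lies over $s$. This construction defines an $S$-morphism
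\[
\epsilon\colon U\to\cP^\circ.
\]
\end{prop}

\begin{proof}
The sheaf $L_i(-A)$ has no cohomology. So $L_i$ and $N_i$ have vanishing $H^1$, and $h^0(L_i)=1$ and $h^0(N_i)=3$. By \eqref{eq_twists}, the sheaves $L_i(-B)$ and $L_i(-Q_{i-1})$ have no sections either. Hence \eqref{eq_star} holds.

The four sections in \eqref{eq_table} satisfy a nontrivial linear relation, with coefficients $a_i,b_i,c_i,d_i$. Evaluating at $A$, $P_i$, and $B$ shows that if one coefficient vanishes, then all do. So the coefficients are nonzero, the relation is unique up to scale, and any three of the sections form a basis of $H^0(N_i)$. We may choose the relations $n$-periodically. This defines $\cD$ up to gauge equivalence.

Let $R$ be the polynomial underlying $s$. The system \eqref{eq_system} has a nonzero solution over $F(C)$, so $R$ divides $R_\cD$. The two polynomials have the same Newton polygon and constant term, so $R_\cD=R$. Evaluating the relation at $P_i$ and $Q_i$ gives
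\begin{equation}\label{eq_ratios}
\frac{z\psi_{i+2}}{\psi_i}(P_i)=-\frac{a_i}{c_i},\qquad\frac{z\psi_{i+3}}{\psi_{i+1}}(Q_i)=-\frac{b_i}{d_i}.
\end{equation}
Multiply over $i=j,j+2,\dots,j+2(n/r-1)$. The left sides telescope to $u(P_j)$ and $u(Q_j)$. So the labeling \eqref{eq_marks} of $\cD$ agrees with that of $s$.

Next we locate the vertices. Put
\[
W=H^0(\Caff,L)/(z-1)H^0(\Caff,L),
\]
and let $v_i\in W$ be the class of $\psi_i$. Multiplication by $z-1$ embeds $N_0(-B-P_0-P_1)=L_1(-P_1)$ in $N_0$, with cokernel $W$. Since $L_1(-P_1)$ has no cohomology, $H^0(N_0)\cong W$. So $v_0,v_1,v_2$ is a basis of $W$, and $(v_i)$ is the polygon of $\cD$, with monodromy $w$. In the closed case, $(w-1)/(z-1)$ is regular on $\Caff$, so $w$ acts as the identity on $W$ and $\cD$ is admissible. In the twisted case, $\cD$ is admissible because $R_\cD(0,w)=1-w$.

Finally, apply the construction to the universal sheaf over $U$. Since $H^1$ vanishes on fibers, the direct images of $L_i$ and $N_i$ are locally free of ranks $1$ and $3$ and commute with base change. Locally on $U$ we can therefore choose the $\psi_i$, and the coefficients of $\cD$ are regular units. The corner invariants, and in the closed case the vertices, are then regular. This gives the morphism $\epsilon$.
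\end{proof}

\subsection{From polygons to sheaves}

\begin{prop}\label{prop_direct}
For every field $F$, the map $\epsilon\colon U(F)\to\cP^\circ(F)$ is bijective.
\end{prop}

\begin{proof}
Let $\cD$ be an admissible operator representing a point of $\cP^\circ(F)$, and let $C$ be its marked curve. The determinant of $\cD(z,w)$ vanishes to order exactly $1$ along $R=0$. So \eqref{eq_system} has a nonzero solution $(\psi_i)$ in $F(C)$, unique up to a scalar. Define
\begin{equation}\label{eq_L}
L=\sum_{i\in\Z}\psi_i\,\cO_C(E_i)\subset F(C).
\end{equation}
The summands are $n$-periodic in $i$, so $L$ is coherent and torsion-free of rank $1$. We have $\psi_i\in H^0(L_i)$. We show in three steps that $L$ is good and that $H^0(L_i)=F\psi_i$.

\smallskip
(1) \emph{The affine part.} Let $M=\sum_iF[z^{\pm1}]\psi_i$. By the recurrence, any three consecutive $\psi_i$ generate $M$. It is stable under $w^{\pm1}$. In the closed case, the classes of the $\psi_i$ in $M/(z-1)M$ satisfy the recurrence at $z=1$, so they are $n$-periodic. Thus $(w-1)M\subset(z-1)M$, and $M$ is stable under $(w-1)/(z-1)$.

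In both cases $M$ is an $\cO(\Caff)$-module, so $M=H^0(\Caff,L)$. Since $[F(C):F(z)]=3$, any three consecutive $\psi_i$ form a basis of $M$ over $F[z^{\pm1}]$. In particular, no $\psi_i$ is zero.

\smallskip
(2) \emph{The boundary.} We prove \eqref{eq_star}. Fix a boundary point with valuation $\nu$, and put
\[
\lambda=\nu(w)/n,\qquad\mu_i=\nu(\psi_i)-i\lambda.
\]
The sequence $\mu_i$ is $n$-periodic. Let $I\subset\Z$ be the set where it attains its minimum. After we subtract $i\lambda$, the four terms of the $i$-th equation have valuations $\mu_i,\mu_{i+1},\mu_{i+2},\mu_{i+3}$ plus the following offsets:
\[
\begin{array}{ll}
(0,0,1,1)\text{ at }A,&(0,0,-1,-1)\text{ at }B,\\[2pt]
(0,\tfrac1r,0,\tfrac1r)\text{ at }P_j,\qquad&(0,-\tfrac1r,0,-\tfrac1r)\text{ at }Q_j.
\end{array}
\]
Consider the two terms with the smaller offset. The four terms sum to zero. So if one of these two has its index in $I$, then so does the other, and their leading coefficients cancel.

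At $A$ and $B$, it follows that $I=\Z$. These points do not occur in $E_i$, so every $\psi_i$ generates $L_i$ there.

At $P_j$, it follows that $I$ is invariant under shifts by $2$ and by $n$, so $I$ is a union of classes modulo $r$. For $i\in I$, the function $z\psi_{i+2}/\psi_i$ has value $-a_i/c_i$ at $P_j$. Multiplying these values as before gives $u(P_j)=\xi_i$ for $i\in I$. Since $\xi_0\neq\xi_1$ when $r=2$, we get $I=j+r\Z$. The same argument at $Q_j$ gives $I=j+1+r\Z$.

At either point, let $e_i$ be its coefficient in $E_i$. By the definition of $E_i$, the quantity $e_i-i\lambda$ is constant on $I$. If $r=2$, it is larger by exactly $1/2$ off $I$, while $\mu_i$ is larger by at least $1/2$ off $I$. Hence $\nu(\psi_i)-e_i$ attains its minimum at every $i\in I$. By \eqref{eq_L}, the section $\psi_i$ generates $L_i$ at this point for all $i\in I$. This proves \eqref{eq_star}.

\smallskip
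(3) \emph{Cohomology.} The sections $\psi_i,\psi_{i+1},z\psi_{i+2}$ define a map
\[
\cO_{\PP^1}^{\,3}\to z_*N_i
\]
of vector bundles of rank $3$. By step (1), it is an isomorphism away from $0$ and $\infty$. To check these two fibers, let $\sigma=t_0\psi_i+t_1\psi_{i+1}+t_2z\psi_{i+2}$ with $t_0,t_1,t_2\in F$, and use \eqref{eq_table}.

Suppose that $\sigma$ vanishes on $z^{-1}(\infty)=B+P_i+P_{i+1}$. Evaluating at $B$ gives $t_2=0$, and then evaluating at $P_i$ gives $t_0=0$. Now $t_1\psi_{i+1}$ is a section of $L_{i+1}(-P_{i+1})$, so $t_1=0$ by \eqref{eq_star}.

Suppose that $\sigma$ vanishes on $z^{-1}(0)=A+Q_i+Q_{i+1}$. Evaluating at $Q_i$ gives $t_1=0$, and then evaluating at $A$ gives $t_0=0$. Now $t_2\psi_{i+2}$ is a section of $L_{i+2}(-Q_{i+1})$, so $t_2=0$ by \eqref{eq_star}.

Thus $z_*N_i$ is trivial, with the given basis. In particular $\chi(N_i)=3$, so $\chi(L)=1$. A section $\sigma$ that vanishes at $B$ and $Q_i$ has $t_1=t_2=0$. Hence $H^0(L_i)=F\psi_i$, and \eqref{eq_star} shows that $L$ is good.

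\smallskip
By construction, $\epsilon(L)$ is the class of $\cD$, so $\epsilon$ is surjective. Now let $L'$ be any good sheaf with the same image. We may embed $L'$ in $F(C)$ so that the $\psi_i$ span the lines $H^0(L'_i)$. Then $L\subset L'$ by \eqref{eq_L}. Both sheaves have Euler characteristic $1$, so $L=L'$.
\end{proof}

\subsection{The pentagram map}
Let $\iota$ be the automorphism of $S$ that replaces $P_j$ by $P_{j+1}$ and fixes each $Q_j$. It is the identity if $n$ is odd, and a fixed-point-free involution if $n$ is even. The curves over $s$ and $\iota(s)$ are the same. Define an automorphism of $\Jb$ by
\[
\Phi(s,L)=\bigl(\iota(s),\,L(B-P_0)\bigr),
\]
where $P_0$ refers to the labeling of $s$. Then $\Phi^r$ is translation by
\begin{equation}\label{eq_tau}
\tau=\begin{cases}B-P_0,&n\text{ odd,}\\2B-P_0-P_1,&n\text{ even.}\end{cases}
\end{equation}

\begin{lemma}\label{lemma_shift}
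If $L$ and $L'=\Phi(L)$ are both good, then $\epsilon(L)\in\Dom f$ and $f(\epsilon(L))=\epsilon(L')$.
\end{lemma}

\begin{proof}
For the new labeling we have $E'_i=E_i+P_i-P_0$. Therefore
\[
L'_i=L_i(B-P_i)=N_i(-P_i-Q_i).
\]
Consider the nonzero section
\[
\psi'_i=a_i\psi_i+zc_i\psi_{i+2}=-(b_i\psi_{i+1}+zd_i\psi_{i+3})
\]
of $N_i$. The first expression shows that it vanishes at $Q_i$, and the second that it vanishes at $P_i$. So it spans $H^0(L'_i)$, and $\psi'_{i+n}=w\psi'_i$. The sheaves $L$ and $L'$ agree on $\Caff$, so they give the same space $W$. The vertices of $\epsilon(L')$ in $W$ are
\[
v'_i=a_iv_i+c_iv_{i+2}=-(b_iv_{i+1}+d_iv_{i+3}).
\]
These are the intersections of diagonals in Definition \ref{def_polygon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_direct}, the morphism $\epsilon$ is bijective and induces isomorphisms of residue fields. The scheme $S$ is smooth over $\Z$, and $U\to S$ is flat with geometrically integral fibers. So each connected component of $U$ is integral and flat over $\Z$. By Lemma \ref{lemma_H}, it has the same relative dimension as $\cP$. Its generic point must therefore map to the generic point of $\cP$. Since $\epsilon$ is injective, $U$ is integral and $\epsilon$ is birational.

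By Zariski's main theorem, a separated, quasi-finite, birational morphism from an integral scheme to a normal Noetherian scheme is an open immersion. As $\epsilon$ is surjective, it is an isomorphism. Taking $\delta=\epsilon^{-1}$ proves (2).

For any field $k$, Proposition \ref{prop_smooth} shows that $S_k$ is nonempty and that the generic curve is smooth. So $\cP^\circ_k\cong U_k$ is nonempty, and hence dense in $\cP_k$. It surjects onto the smooth scheme $S_k$, which is therefore geometrically integral. This proves (1).

By Lemma \ref{lemma_shift}, the identities $R\circ f=R$ and $\delta\circ f=\Phi\circ\delta$ hold at the generic point of $\cP$. The first then holds on all of $\Dom f$, so $\cP^\circ$ is invariant. The second then holds on all of $\cP^\circ\cap\Dom f$. This proves (3), and together with Lemma \ref{lemma_shift} it shows that
\begin{equation}\label{eq_domain}
\delta(\cP^\circ\cap\Dom f)=U\cap\Phi^{-1}(U).
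\end{equation}

For odd $n$, the edge conditions defining $\cP^\circ$ hold automatically by Lemma \ref{lemma_newton}. So (4) follows from Lemma \ref{lemma_reducible}(2).
\end{proof}

\section{Completeness of the invariants}\label{sect_complete}

In this section, assume $n\geq7$ in the closed case. Let $k$ be algebraically closed, and put $K=k(\cH)$. Let $C_K$ be the generic curve over $\cH_k$, which is smooth and geometrically integral, and let $J$ be its Jacobian. The points $A,B$ and the divisor \eqref{eq_tau} do not depend on the labeling, so they are defined over $K$.

\begin{lemma}\label{lemma_nontorsion}
Every unit on $\Caff_K$ has the form $cz^aw^b$ with $c\in K^*$. Consequently, $\tau\in J(K)$ has infinite order.
\end{lemma}

\begin{proof}
The ring $\cO(Y_k)$ is obtained from a polynomial ring in two variables by inverting the primes $z$ and $w$. So it is factorial, with units $k^*z^\Z w^\Z$. Let $\cY\subset Y_k\times\cH_k$ be the hypersurface $\tilde R=0$. Since $\tilde V_k$ contains the unit $\phi$ of Lemma \ref{lemma_functions}, the equation can be solved for one coordinate of $\cH_k$. So $\cO(\cY)$ is a polynomial ring over $\cO(Y_k)$. It is factorial and has the same units.

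We claim that every irreducible $\pi\in\cO(\cH_k)$ remains prime in $\cO(\cY)$. First suppose that we are in the twisted case and that $\pi$ is the coefficient of $z^nw^3$, up to a scalar. We can still solve for the coefficient of $\phi=zw$, so $\cO(\cY)/\pi$ is a polynomial ring over $\cO(Y_k)$.

For any other $\pi$, Lemma \ref{lemma_reducible}(1) shows that a general $R$ on the hypersurface $\pi=0$ is irreducible. The corresponding fiber of $\cY$ is integral; in the closed case we use here that $z-1$ does not divide $\tilde R$. So the generic fiber of $\cY$ over this hypersurface is integral. The map $\cY\to\cH_k$ is flat, since $\tilde R$ is never identically zero. Hence $\cO(\cY)/\pi$ is a domain, which proves the claim.

The ring $\cO(\Caff_K)$ is obtained from $\cO(\cY)$ by inverting all these primes $\pi$. This gives the description of its units.

Finally, suppose that $N\tau$ is principal. Then it is the divisor of some $cz^aw^b$. By \eqref{eq_div} and \eqref{eq_tau}, comparing coefficients at $A$ gives $a=0$, and comparing them at $B$ gives $Nr=-a$. So $N=0$.
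\end{proof}

\begin{lemma}\label{lemma_simple}
We have $\End_K(J)=\Z$. In particular, $J$ is simple over $K$.
\end{lemma}

\begin{proof}
Let $Y'$ be as in Lemma \ref{lemma_functions}, and let $T$ be the complement of the diagonal in $Y'\times Y'$. Consider
\[
Z=\{(y_1,y_2,R)\in T\times\cH_k:\tilde R(y_1)=\tilde R(y_2)=0\}.
\]
The functions $1,\alpha,\beta$ separate the points of $Y'$. So the two equations are independent at every point of $T$, and $Z\to T$ is a Zariski locally trivial bundle of affine spaces. Since $T$ is open in $\A^4$, the divisor class group of $Z$ is trivial.

Let $C'$ be the dense open subset of $C_K$ that lies in $Y'$. The generic fiber of $Z\to\cH_k$ is the complement of the diagonal in $C'\times_KC'$. Its class group is a quotient of that of $Z$, so it is trivial. Therefore $\Pic(C_K\times_KC_K)$ is generated by the diagonal and by pullbacks from the two factors.

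For a smooth projective curve with a rational point, the quotient of this Picard group by the pullbacks is $\End_K(J)$, and the diagonal corresponds to the identity \cite[Corollary 6.3]{Milne}. So $\End_K(J)=\Z$.

If $J_1\subset J$ were a proper nonzero abelian subvariety, then polarizations would give a composite $J\to J^\vee\to J_1^\vee\to J_1\to J$ with image $J_1$. No integer has this image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_complete}]
(1) First let $k$ be algebraically closed, and let $N\neq0$. The Zariski closure of $\Z N\tau$ in $J$ is the closure of a group of rational points, so it is a smooth subgroup defined over $K$. By Lemma \ref{lemma_nontorsion}, its identity component is a nonzero abelian subvariety. By Lemma \ref{lemma_simple}, that component is $J$. The density of a set of rational points is unaffected by extending or shrinking the ground field. So (1) holds over $k(S)$, for every field $k$.

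(2) By Theorem \ref{thm_main}, the field $k(\cP)$ is the function field of the generic fiber of $\Jb$ over $k(S)$. The map $f^{rN}$ acts on this fiber as translation by $N\tau$. An invariant function is constant along orbits, and these are dense by (1). So it lies in $k(S)$. Conversely, all of $k(S)$ is invariant.

(3) For odd $n$ we have $k(S)=k(\cH)$, and we are done. For even $n$, part (2) shows that the invariant field of $f$ is $k(S)^\iota$. Since $S_k$ is integral, $k(S)/k(\cH)$ is Galois with group $(\Z/2)^2$. The fixed field of $\iota$ is the quadratic extension $k(\cH)(\eta_0)$. Finally, \eqref{eq_corner} and \eqref{eq_marks} give
\[
y_2y_4\cdots y_n=\pm\frac{\xi_0\xi_1}{w_A\,\eta_0},
\]
and both $\xi_0\xi_1$ and $w_A$ lie in $k(\cH)$.
\end{proof}

\section{Heights and finite fields}\label{sect_arith}

Since $\delta$ is an isomorphism on each level set, it controls individual orbits. Let $h$ be the logarithmic Weil height for a fixed locally closed embedding of $\cP_\Q$ in projective space.

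\begin{cor}\label{cor_height}
Suppose that $v\in\cP^\circ(\bar\Q)$ has a smooth spectral curve, and that its forward orbit is defined and infinite. Then $h(f^t(v))\asymp t^2$ as $t\to\infty$.
\end{cor}

\begin{proof}
A morphism $\varphi$ of quasi-projective varieties is given by polynomials on each of finitely many open sets, so $h(\varphi(x))\ll h(x)+1$. Apply this to $\delta$ and $\epsilon$ on the $r$ level sets that contain the orbit. It shows that $h+1$ is comparable to $\hat h\circ\delta+1$, where $\hat h$ is the canonical height of a symmetric ample class on the Jacobian. The orbit is infinite, so $\tau$ is not torsion on these fibers and $\hat h(\tau)>0$. Finally, $\hat h(x+t\tau)=t^2\hat h(\tau)+O(t)$ by \cite[Section B.5]{HS}.
\end{proof}

This corrects the exponent in \cite[Corollary 7.6]{W}. The linear bound stated there comes from scaling the canonical height linearly, whereas it scales quadratically.

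Weinreich conjectured that, as $q\to\infty$ through powers of a fixed prime, almost every twisted polygon over $\F_q$ eventually leaves $\Dom f$ \cite[Conjecture 8.3]{W}. The next proposition makes his heuristic precise on each smooth level set.

\begin{prop}\label{prop_finite}
There are constants $c$ and $q_0$, depending only on $n$, with the following property. Let $q\geq q_0$, let $s\in S(\F_q)$ have smooth curve $C_s$, and let $N$ be the order of $\tau$ in $G=\Pic^0(C_s)$. Among the polygons over $\F_q$ lying over $s$, let $\rho$ be the proportion whose forward orbit is defined for all time. Then
\[
1-cN/q\le\rho\le cq/N.
\]
\end{prop}

\begin{proof}
For $x\in G$, let $\mu(x)$ count the effective divisors in the class $x+(g-1)A$, and put $\Sigma=\sum_x\mu(x)$. By the Weil bounds, $|G|\asymp q^g$ and $\Sigma\asymp q^{g-1}$. At most $2n\Sigma$ of the $|G|$ sheaves in a fiber fail to be good. So the level set has at least $|G|/2$ points when $q$ is large.

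By \eqref{eq_domain}, the orbit of $L$ is defined for all time if and only if $\Phi^t(L)$ is good for $0\le t<rN$. Each $t$ excludes at most $2n\Sigma$ sheaves. This gives the lower bound.

For the upper bound, let $\chi$ be a nontrivial character of $G$. Then $\sum_x\mu(x)\chi(x)$ is the coefficient of degree $g-1$ in the $L$-function of $\chi$. By Weil's theorem, that $L$-function is a polynomial of degree $2g-2$ whose inverse roots have absolute value $\sqrt q$ \cite[Chapter 9]{Rosen}. So the sum is $O(q^{(g-1)/2})$.

Let $d=|G|/N$, and let $\bar\mu$ be the pushforward of $\mu$ to $G/\langle\tau\rangle$. Parseval's identity gives
\[
\sum_{y\in G/\langle\tau\rangle}\bigl(\bar\mu(y)-\Sigma/d\bigr)^2=O(q^{g-1}).
\]
So the proportion of cosets with $\bar\mu(y)=0$ is $O(dq^{g-1}/\Sigma^2)=O(q/N)$. If the orbit of $L$ is defined for all time, then no class $L(-A)+t\tau$ is effective. Thus $L(-gA)$ lies in one of these cosets.
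\end{proof}

The polygons outside $\cP^\circ$, and those with singular spectral curve, lie in a proper closed subset of $\cP_{\F_p}$. So the collapse conjecture would follow if, for every constant $c'$, the proportion of $s\in S(\F_q)$ with $N\le c'q$ tended to $0$. We are not able to prove this.

\end{document}
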